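\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\normalfont(\roman*)}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{again}{Theorem}
\renewcommand{\theagain}{\Alph{again}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\K}{\mathbf{K}}
\newcommand{\wK}{\mathbf{wK4}}
\newcommand{\Lm}{\mathbf{L}_m}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\Dia}{\Diamond}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\fmp}{\textup{\textsc{fmp}}}

\title{Logics Containing $\Dia^{m+1}p\to p\vee\Dia p$:\\ Selection without Canonicity}
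\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend definable iterative selection from $\wK$ to the logics $\Lm=\K\oplus\Dia^{m+1}p\to p\vee\Dia p$, for all $m\geq1$. It follows that every strongly cofinal subframe logic above $\Lm$, canonical or not, has the finite model property, and that the same holds for its $\mu$-calculus. We also prove Fine's Finite Width Theorem above $\Lm$. Both of Fine's theorems fail if $\Dia^{m+1}p$ is replaced by a strictly positive formula $\Dia\beta$ in which $p$ occurs at two different depths.
\end{abstract}

\section{Introduction}

Fine proved two general completeness theorems for extensions of $\mathbf{K4}$: logics of finite width are Kripke complete \cite{Fine74}, and subframe logics have the finite model property (\fmp) \cite{Fine85}. The second was extended to cofinal subframe logics by Zakharyaschev \cite{Zak}, and then algebraically to $\wK$ \cite{BGJ,BB}. Santschi and Vooijs \cite{SV} recently obtained both theorems over $\wK$ from one selection construction. They proposed two further directions: passing to $n$-transitive logics, and removing the canonicity assumptions from the results of \cite{KS} and \cite{BBF}.

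We pursue both. For $m\geq1$, put
\[
\Lm:=\K\oplus\Dia^{m+1}p\to p\vee\Dia p ,
\]
so that $\mathbf L_1=\wK$. A model on a Kripke frame for $\Lm$ will be called an \emph{$m$-model}. The three main theorems of \cite{SV} follow from the case $m=1$ of Theorems~\ref{A}, \ref{B} and~\ref{C} below.

\begin{maintheorem}\label{A}
Let $\Sigma$ be a finite subformula-closed set. Every $m$-model over the variables of $\Sigma$ has a definable $\Sigma$-selective submodel with a finite p-morphic image. The defining formula and a bound on the size of the image depend only on $m$ and $\Sigma$.
\end{maintheorem}

Selective submodels (Definition~\ref{def:sel}) are strongly cofinal and preserve the truth of the formulas in $\Sigma$. This yields our main application.

\begin{maintheorem}\label{B}
For all $m\geq1$, all strongly cofinal subframe logics containing $\Lm$ have the \fmp.
\end{maintheorem}

The closest earlier result is due to Kudinov and Shapirovsky \cite{KS}, who proved the \fmp{} for \emph{canonical} subframe logics containing $\Lm$. Theorem~\ref{B} assumes neither canonicity nor Kripke completeness. For example, it covers all cofinal subframe extensions of Gabbay's logics $\K\oplus\Dia^{m+1}p\to\Dia p$ \cite{Gab} and of Sacchetti's logics $\K\oplus\Box(\Box^mp\to p)\to\Box p$ \cite{Sac}.

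The lemma that drives our selection also gives the Finite Width Theorem. Here width is measured in the reflexive transitive closure of the accessibility relation.

\begin{maintheorem}\label{C}
For all $m\geq1$, all logics of finite width containing $\Lm$ are Kripke complete. They are determined by conversely pre-well-founded frames of finite width.
\end{maintheorem}

The construction handles fixed points as well. Write $\mu\Lambda$ for Kozen's system \cite{Koz} extended with all substitution instances of the theorems of $\Lambda$.

\begin{maintheorem}\label{D}
If $\Lambda\supseteq\Lm$ is a strongly cofinal subframe logic, then $\mu\Lambda$ is sound and complete for the finite $\Lambda$-frames.
\end{maintheorem}

Baltag, Bezhanishvili and Fern\'andez-Duque \cite[Theorem~VII.2]{BBF} proved this for canonical cofinal subframe logics over $\wK$. Thus Theorem~\ref{D} goes further even for $m=1$.

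Some restriction on the base logic is needed, since Wolter \cite{Wol} found subframe logics without the \fmp. Natural candidates for a further generalization are the logics of Dvorkin \cite{Dvo}, given by $\Dia^2\alpha\to\Dia p$ or $\Dia^2\alpha\to p\vee\Dia p$ with $\alpha(p)$ strictly positive. He proved the \fmp{} for their extensions by canonical subframe-hereditary formulas. We determine exactly which of these base logics admit Theorem~\ref{B}.

\begin{maintheorem}\label{E}
Let $\beta$ be built from $p,\top,\wedge,\Dia$, with $p$ occurring, and only in the scope of $\Dia$. Let $L$ be $\K\oplus\Dia\beta\to\Dia p$ or $\K\oplus\Dia\beta\to p\vee\Dia p$.
\begin{enumerate}
\item If all occurrences of $p$ in $\beta$ have the same modal depth, then all strongly cofinal subframe logics containing $L$ have the \fmp.
\item Otherwise, $L$ has a Kripke incomplete subframe extension and a Kripke incomplete extension of finite width.
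\end{enumerate}
\end{maintheorem}

We also give a Kripke complete $2$-transitive subframe logic without the \fmp{} (Proposition~\ref{prop:complete}). The existence of such a logic is recorded as open in \cite[Section~1]{KS}.

Our construction follows Fine's scheme, as in \cite{SV}: keep a top layer, discard the points it makes redundant, and repeat. There are two differences. Redundancy is witnessed in $m$ steps rather than one, by a path that may pass through discarded points. Moreover, each top layer is defined by a fixed formula, whose cofinality is verified once in a canonical model. The latter step rests on the definability of top clusters in pretransitive canonical models, for which see Shapirovsky \cite{Sha}. Counting path lengths modulo $m$ is an idea we take from \cite{Gab,KS}.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tools} studies paths, clusters and top layers. Section~\ref{sec:constr} gives the construction and bounds its length. Section~\ref{sec:atom} proves the atomicity result needed for finite width. Theorems~\ref{A}--\ref{D} are derived in Section~\ref{sec:main} and Theorem~\ref{E} in Section~\ref{sec:sharp}. Section~\ref{sec:concl} lists some remaining questions.

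\section{Preliminaries}\label{sec:prelim}

Logics are normal and unimodal; see \cite{CZ} for background. Let $\langle X,R\rangle$ be a frame, possibly empty. We say that $x$ \emph{sees} $y$ if $xRy$, and \emph{reaches} $y$ if $xR^*y$, where $R^*$ is the reflexive transitive closure. Paths may repeat points. Connectives are applied to sets, so $\Dia A=\{x\mid R(x)\cap A\neq\emptyset\}$.

\emph{Clusters} are the classes of mutual reachability. A point $x\in A$ is \emph{maximal} in $A$ if $R^*(x)\cap A$ lies in the cluster of $x$. A set $Y$ is an \emph{upset} if it is closed under $R$, \emph{cofinal} if every point reaches it, and \emph{strongly cofinal} if in addition $\Dia\Dia Y\subseteq\Dia Y$. An \emph{anti-chain} is a set in which no point reaches another. A frame or model has \emph{finite width} if it has no infinite anti-chain. It is \emph{conversely pre-well-founded} if there is no infinite sequence $x_0R^*x_1R^*\cdots$ of points in distinct clusters.

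A subset of a model is \emph{definable} if it is the truth set $\sem\varphi$ of a formula. The model is \emph{differentiated} if definable sets separate points, and \emph{atomic} if all singletons are definable. A \emph{$\Lambda$-model} is one in which $\Lambda$ is true everywhere. Reinterpreting the variables by definable sets gives a \emph{definable variant}, which is again a $\Lambda$-model. Submodels are restrictions to arbitrary subsets.

Following \cite{SV}, $\Lambda$ is a \emph{subframe} logic if the class of $\Lambda$-models is closed under definable submodels. For \emph{cofinal} and \emph{strongly cofinal subframe} logics, closure is required only under definable submodels of the respective kind. The last class of logics is therefore the largest. A logic has \emph{finite width} if it is complete for its models of finite width.

Fix $m\geq1$. An \emph{$m$-frame} is a frame for $\Lm$, that is, one in which $xR^{m+1}y$ implies $xRy$ or $x=y$. Restrictions and converses of $m$-frames are $m$-frames. In an $m$-frame $R^*=\bigcup_{i\leq m}R^i$, so $\Dia^*\varphi:=\bigvee_{i\leq m}\Dia^i\varphi$ and its dual $\Box^*$ are the modalities of $R^*$. For $r\in\mathbb Z_m$ put
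\[
R_r:=\bigcup\{R^k\mid k\geq0,\ k\equiv r \pmod m\},\qquad
\Dia_rA:=\{x\mid R_r(x)\cap A\neq\emptyset\}.
\]
Then $xR_ryR_sz$ implies $xR_{r+s}z$, and $R_0$ is a preorder.

Let $\Gamma$ be a set of formulas over a set $P$ of variables that contains the theorems of $\Lm$ over $P$ and is closed under modus ponens and necessitation. Its canonical model $\Can_\Gamma$ is differentiated and validates exactly $\Gamma$. It is an $m$-model because the axiom of $\Lm$ is Sahlqvist. Its definable sets generate a compact topology in which every $R^k(x)$ is closed.

\section{Towards Selection Modulo $m$}\label{sec:tools}

We begin with the subsets to be selected. A \emph{colouring} is a function $c$ from $X$ to a finite set. The main example sends a point to its \emph{$\Sigma$-type}, the set of formulas from a finite subformula-closed set $\Sigma$ that are true at it.

\begin{definition}[Selective subset]\label{def:sel}
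A set $Y\subseteq X$ is \emph{$c$-selective} if
\begin{itemize}
\item[(S1)] $c[R(x)\cap Y]=c[R(x)]$ for all $x\in X$, and
\item[(S2)] $c(x)\in c[R^m(x)\cap Y]$ for all $x\in X\setminus Y$.
\end{itemize}
If $c$ is the colouring by $\Sigma$-types, we call $Y$ and the submodel on it \emph{$\Sigma$-selective}.
\end{definition}

By (S2), $Y$ is cofinal and contains a point of every colour that occurs in $X$. By (S1), $\Dia X=\Dia Y$, so $Y$ is strongly cofinal. An induction on formulas using (S1) shows that passing to a $\Sigma$-selective submodel preserves $\Sigma$-types. For $m=1$, every $\Sigma$-selective set is a $\Sigma$-subset in the sense of \cite{SV}.

The next two lemmata describe paths and clusters. They are variants of facts from \cite[Section~3]{KS} and \cite[Lemma~6.5]{SS}, and we prove them in the form needed here.

\begin{lemma}\label{lem:path}
The following hold in every $m$-frame.
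\begin{enumerate}
\item If $xR_ry$, where $1\leq r\leq m$ and $x,y$ lie in different clusters, then $xR^ry$.
\item If $xR_ry$ and $x,y$ lie in the same cluster, then $yR_{-r}x$.
\item $R_r$ is the union of the $R^k$ with $k\equiv r$ and $k<m(m+1)$. Hence $\Dia_r$ preserves definability.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A path from $x$ to $y$ has an edge joining different clusters. If its length exceeds $m$, take a segment of length $m+1$ containing that edge. The ends of the segment are distinct, so it can be replaced by one edge. This shortens the path by $m$, and we repeat.

(ii) Let $yR_sx$. Go from $y$ to $x$, and then $m-1$ times from $x$ to $y$ and back. The total length is congruent to $s+(m-1)(r+s)\equiv-r$.

(iii) Let $x_0,\dots,x_k$ be a shortest path with given ends and $k\equiv r$. Then $x_i=x_{i+m+1}$ whenever both are defined, as otherwise the path could be shortened by $m$. If $k\geq m(m+1)$, then $x_0=x_{m(m+1)}$, and deleting this initial segment contradicts minimality.
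\end{proof}

Call two points \emph{twins} if they are equal or their transposition is an automorphism of the frame. This is an equivalence relation. Twins that agree on all variables satisfy the same formulas.

\begin{lemma}\label{lem:twin}
A cluster of an $m$-frame meets at most $m+1$ classes of twins. Hence, in a differentiated $m$-model over a finite set $P$, every cluster has at most $(m+1)2^{|P|}$ points.
\end{lemma}
\begin{proof}
Let $C$ be a cluster.

\emph{Case 1: $C$ contains no closed path of length $m+1$.} Let $x,y\in C$ with $xR^my$. If $zRx$, then $zR^{m+1}y$ and $z\neq y$, so $zRy$. Likewise $yRz$ implies $xRz$. By iteration, both implications hold for all $x,y\in C$ with $xR_0y$. By Lemma~\ref{lem:path}(ii), $R_0$ is an equivalence relation on $C$. So $R_0$-related points of $C$ have the same successors and predecessors, and are twins. For a fixed $o\in C$, the $m$ sets $R_r(o)\cap C$ cover $C$, and by Lemma~\ref{lem:path}(ii) each lies in one $R_0$-class.

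\emph{Case 2: $C$ contains a path $k_0Rk_1R\cdots Rk_mRk_0$.} Let $K$ be its set of points, and read indices modulo $m+1$. If $C=K$ we are done, so fix $w\in C\setminus K$.

We claim that every $z\notin K$ reached from $K$ is seen by all of $K$. If $k_iRz$, then $k_{i+1}R^mk_iRz$ gives $k_{i+1}Rz$, so all of $K$ sees $z$. If all of $K$ sees $z$ and $zRz'\notin K$, then $k_iR^{m-1}k_{i+m-1}RzRz'$ gives $k_iRz'$. The claim follows by induction along a path, starting from its last point in $K$. Applied to the converse frame, it shows that every $y\notin K$ reaching $K$ sees all of $K$.

Now suppose that $y$ reaches $C$ and $z$ is reached from $C$. We show that $yR^{m+1}z$. If $y\notin K$, choose $k_j$ seeing $z$; then $yRk_{j-m+1}R^{m-1}k_jRz$. The case $z\notin K$ is symmetric. If $y\in K$ and $z=k_j$, then $yRwRk_{j-m+1}R^{m-1}z$. Thus $yRz$ whenever such $y,z$ are distinct. Consequently, two points of $C$ are twins if both are reflexive or both are irreflexive. This leaves at most $2\leq m+1$ classes.
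\end{proof}

We also need Fine's maximality argument \cite{Fine85}; see \cite{Sha} for the pretransitive case.

\begin{lemma}\label{lem:max}
In $\Can_\Gamma$, let $S$ be $R^*$ or $R_0$, let $A$ be definable, and let $x\in A$. There is $y\in S(x)\cap A$ such that $zSy$ for all $z\in S(y)\cap A$.
\end{lemma}
\begin{proof}
The preorder $S$ is a finite union of powers of $R$. So the sets $S(y)\cap A$, for $y\in A$, are closed and non-empty. Along an $S$-chain they are nested, and by compactness they have a common point, which is an upper bound of the chain. Apply Zorn's Lemma in $S(x)\cap A$.
\end{proof}

The following lemma supplies the top layers. Note that it holds in all $m$-models, including those that have no maximal points.

\begin{lemma}[Top layer]\label{lem:top}
For every finite set $P$ of variables there are formulas $\chi_1,\dots,\chi_l$ over $P$ such that, in every $m$-model over $P$,
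\begin{enumerate}
\item $T:=\bigcup_i\sem{\chi_i}$ is a cofinal upset, and
\item the sets $\sem{\chi_i}$ are pairwise disjoint, and the non-empty ones are the classes of a bisimulation equivalence on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to isomorphism, there are finitely many $m$-models over $P$ that consist of one cluster with at most $(m+1)2^{|P|}$ points. Let $\mathfrak T$ be the quotient of their disjoint union by bisimilarity, and let $S$ be its relation. As $\mathfrak T$ is finite, each point $t$ is defined in it by a formula $\delta_t$. We may take these formulas to be pairwise inconsistent. Let $\lambda_t$ be the conjunction of the literals over $P$ true at $t$. Consider the Jankov--Fine formulas
\[
\chi_t:=\delta_t\wedge\Box^*\bigwedge_{u\in\mathfrak T}\Bigl(\delta_u\to\lambda_u\wedge\bigwedge_{v\in S(u)}\Dia\delta_v\wedge\Box\bigvee_{v\in S(u)}\delta_v\Bigr).
\]
Suppose that $x$ satisfies $\chi_t$ in an $m$-model. Then $x$ satisfies $\lambda_t$, each successor of $x$ satisfies some $\chi_v$ with $v\in S(t)$, and each such $\chi_v$ holds at a successor of $x$. This proves (ii) and shows that $T$ is an upset.

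For cofinality, consider the canonical model of $\Lm$ over $P$. By Lemma~\ref{lem:max}, every point reaches a cluster that is an upset. By Lemma~\ref{lem:twin}, this cluster is isomorphic to one of the models used to form $\mathfrak T$. Each of its points is therefore bisimilar to some $t\in\mathfrak T$, and satisfies $\chi_t$ because $t$ does. Hence $\Dia^*\bigvee_t\chi_t\in\Lm$, and this formula is true throughout every $m$-model.
\end{proof}

\section{The Selection Construction}\label{sec:constr}

Fix an $m$-frame $\langle X,R\rangle$ and a colouring $c\colon X\to\{1,\dots,k\}$. We regard them as a model $\M_c$ with one variable for each colour.

\begin{construction}\label{con}
We define sets $D_n$ of undecided points and finite indexed families $\mathcal B_n$ of disjoint, possibly empty \emph{blocks}. We write $U_n:=\bigcup\mathcal B_n$. Let $D_0:=X$, and let $\mathcal B_0$ be empty.

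Given $D_n$ and $\mathcal B_n$, let $\mathfrak D_n$ be the restriction of $\M_c$ to $D_n$, expanded for each $B\in\mathcal B_n$ by a new variable true on $D_n\cap\Dia B$. Apply Lemma~\ref{lem:top} to $\mathfrak D_n$. Add the resulting sets $\sem{\chi_i}$ to $\mathcal B_n$ to obtain $\mathcal B_{n+1}$, and call their union $T_n$. Finally, put
\[
E_n:=\{x\in D_n\setminus T_n\mid c(x)\in c[R^m(x)\cap U_{n+1}]\},\qquad
D_{n+1}:=D_n\setminus(T_n\cup E_n).
\]
Here $R^m$ is computed in the whole frame.
\end{construction}

Thus $X$ is the disjoint union of $D_n$, the selected sets $T_j$ and the eliminated sets $E_j$, for $j<n$. By Lemma~\ref{lem:top},
\begin{equation}\label{eq:up}
x\in T_n\quad\text{implies}\quad R(x)\cap D_n\subseteq T_n .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $n\in\mathbb N$.
\begin{enumerate}
\item The sets $D_n$, $T_n$, $E_n$ and the blocks in $\mathcal B_n$ are definable in $\M_c$, by formulas depending only on $m$, $k$ and $n$.
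\item If $xRz$ and $z\in E_n$, then $c(z)\in c[R(x)\cap U_{n+1}]$.
\item If $xRz$ and $x\in T_n$, then $z\in T_n$ or $c(z)\in c[R(x)\cap U_n]$.
\item The non-empty blocks in $\mathcal B_n$ are the classes of a bisimulation equivalence on the restriction of $\M_c$ to $U_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use induction on $n$. A formula evaluated in $\mathfrak D_n$ is translated into $\M_c$ by relativizing it to $D_n$ and then substituting definitions of the sets $\Dia B$ for the new variables. Since empty blocks are retained, the number of variables does not depend on the model. The definition of $E_n$ is a finite disjunction over the colours.

(ii) Choose $u\in R^m(z)\cap T_j$ with $j\leq n$ and $c(u)=c(z)$. Then $xRu$ or $x=u$. In the second case, $z\in D_n\subseteq D_j$ and \eqref{eq:up} give $z\in T_j$, contradicting $z\in E_n$.

(iii) If $z\notin T_n$, then $z\notin D_n$ by \eqref{eq:up}. So either $z\in U_n$, or $z\in E_j$ for some $j<n$ and (ii) applies.

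(iv) Let $x,x'$ lie in one block of $T_j$, with $j<n$. They have the same colour. Let $y\in R(x)\cap U_n$. If $y$ lies in a block $B\in\mathcal B_j$, then $x'\in\Dia B$, because $x$ and $x'$ agree on the variables of $\mathfrak D_j$. Otherwise $y\in D_j$, so $y\in T_j$. Then $x'$ sees the block of $y$ by Lemma~\ref{lem:top}(ii).
\end{proof}

It remains to show that every point is eventually selected or eliminated.

\begin{proposition}\label{prop:term}
Let $N:=m(m+1)k$. Then $D_N=\emptyset$, and $U_N$ is $c$-selective.
\end{proposition}
\begin{proof}
Suppose that $D_N\neq\emptyset$. Each $T_n$ is cofinal in $\mathfrak D_n$, and $T_{n+1}\subseteq D_n$. So there is a path passing in order through points $x_N,x_{N-1},\dots,x_0$ with $x_n\in T_n$. Label each $x_n$ by its colour and by its position on the path modulo $m$. There are $mk$ labels and $N+1$ points, so some $m+2$ of the points share a label.

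These points have the same colour but lie in disjoint sets that are definable in $\M_c$. So no two of them are twins. By Lemma~\ref{lem:twin}, two of them, say $x_i$ and $x_j$ with $i>j$, lie in different clusters. Their positions give $x_iR_0x_j$, and hence $x_iR^mx_j$ by Lemma~\ref{lem:path}(i). As $x_i\in D_j\setminus T_j$ and $c(x_i)=c(x_j)$, we get $x_i\in E_j$. This contradicts $x_i\in T_i$.

Thus $X\setminus U_N=\bigcup_{n<N}E_n$. Now (S1) follows from Lemma~\ref{lem:basic}(ii), and (S2) from the definition of $E_n$.
\end{proof}

\section{Atomicity via Minimal Spans}\label{sec:atom}

For finite width we follow the plan of \cite{Fine74,SV}: remove the eliminable points, prove that the remaining model is atomic, and pass to its frame. This section carries out the first two steps. Throughout, $P$ is finite. Call a point \emph{final} if it is maximal in some definable set.

\begin{lemma}\label{lem:final}
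Let $\N$ be the restriction of $\Can_\Gamma$ to its set $Z$ of final points. Then $\N$ is differentiated and validates exactly $\Gamma$, and all its points are final in $\N$.
\end{lemma}
\begin{proof}
If $x$ is maximal in $A$, then every point in the cluster of $x$ is maximal in $\Dia^*A$. So $Z$ is a union of clusters.

Let $A$ be definable and $y\in A$. Choose $z\in R_0(y)\cap A$ as in Lemma~\ref{lem:max}, with $S=R_0$. We claim that $z\in Z$. Put $I(w):=\{r\in\mathbb Z_m\mid w\in\Dia_rA\}$. The set $B:=\{w\mid I(w)=I(z)\}$ is definable and contains $z$. Suppose that $zR_sw$ and $w\in B$. Then $I(w)+s\subseteq I(z)$, and equality holds since the two finite sets have the same size. As $0\in I(z)$, there is $z'\in A$ with $wR_{-s}z'$. Then $zR_0z'$, so $z'R_0z$, and $w$ reaches $z$. Thus $z$ is maximal in $B$.

In particular, every non-empty definable set meets $Z$. Suppose further that $xRy$. If $y$ lies in the cluster of $z$, then $y\in Z$. Otherwise $x$ and $z$ lie in different clusters and $xR_1z$, so $xRz$ by Lemma~\ref{lem:path}(i). Hence $\Dia A=\Dia(A\cap Z)$ for all definable $A$. By induction, points of $Z$ satisfy the same formulas in $\N$ as in $\Can_\Gamma$. This gives the first two assertions. The third follows because $Z$ is a union of clusters.
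\end{proof}

Next we transfer the finite cover property from $R^*$ to $R_0$.

\begin{lemma}\label{lem:cover}
Let $U$ be a conversely pre-well-founded upset of finite width in an $m$-frame.
\begin{enumerate}
\item Every $V\subseteq U$ has a finite subset $F$ with $V\subseteq\Dia_0F$.
\item There is no infinite strictly decreasing sequence of $R_0$-closed subsets of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that every sequence $u_0,u_1,\dots$ in $U$ has $i<j$ with $u_jR_0u_i$. Label a pair $i<j$ by some $r$ with $u_jR_ru_i$, if there is one. Otherwise use one of two further labels, according to whether $u_i$ reaches $u_j$. By Ramsey's Theorem there is an infinite homogeneous set $i_0<i_1<\cdots$. The hypotheses exclude the two further labels, so its label is some $r$. Composing $m$ times gives $u_{i_m}R_0u_{i_0}$.

If (i) failed, we could choose $u_j\in V\setminus\Dia_0\{u_i\mid i<j\}$ for all $j$. If $V_0\supsetneq V_1\supsetneq\cdots$ refuted (ii), we could choose $u_j\in V_j\setminus V_{j+1}$. Neither sequence has a pair as above.
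\end{proof}

\begin{proposition}\label{prop:atomic}
Let $\N$ be a differentiated $m$-model over $P$ in which every point is final. If $\N$ has no infinite anti-chain of definable points, then it is atomic and conversely pre-well-founded.
\end{proposition}
\begin{proof}
Let $U$ be the set of all $x$ such that $R^*(x)$ is conversely pre-well-founded and consists of definable points. Then $U$ is an upset to which Lemma~\ref{lem:cover} applies. Assume that $U$ is not the whole domain.

\emph{Step 1: a definable set of points of minimal span.} Put
\[
\spn(x):=\{\langle u,r\rangle\in U\times\mathbb Z_m\mid xR_ru\}.
\]
For $Q\subseteq U\times\mathbb Z_m$, write $Q+s$ for the translate of $Q$ by $s$ in the second coordinate. The $m$ sections of each set $\spn(x)+s$ are $R_0$-closed. By Lemma~\ref{lem:cover}(ii), the family $\{\spn(x)+s\mid x\notin U,\ s\in\mathbb Z_m\}$ has a minimal member $Q$. Its translates are minimal too. Let
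\[
G:=\{x\mid\spn(x)\subseteq Q+s\text{ for some }s\},\qquad H:=G\setminus U .
\]
Then $H\neq\emptyset$. The set $G$ is an upset, because $xRy$ implies $\spn(y)+1\subseteq\spn(x)$.

To see that $G$ is definable, let $W\subseteq U$ be $R_0$-closed. By Lemma~\ref{lem:cover}(i), choose a finite $F\subseteq U\setminus W$ with $U\setminus W\subseteq\Dia_0F$. Then $F$ is definable, and $R_r(x)\cap U\subseteq W$ holds iff $x\notin\Dia_rF$. Membership in $G$ is a finite Boolean combination of such conditions.

For $x\in H$, minimality shows that $\spn(x)$ is a translate of $Q$. So $R^*(x)\cap U$ is the projection $V$ of $Q$ to $U$, for all $x\in H$. Since $G$ is an upset and $\langle u,0\rangle\in\spn(u)$ for $u\in U$, we have $G\cap U=V$. Moreover, $R(x)\cap U=R_1(x)\cap U$ for $x\in H$ by Lemma~\ref{lem:path}(i). So $R(x)\cap U$ takes at most $m$ values on $H$.

\emph{Step 2: two finite layers.} Let $F\subseteq H$ be finite, with $U\cup F$ an upset. Expand the restriction of $\N$ to $H\setminus F$ by one variable for each of the finitely many values of $R(x)\cap(U\cup F)$. Lemma~\ref{lem:top} gives a cofinal upset $T_F$ of this restriction, with a bisimulation equivalence of finite index. Together with the identity on $U\cup F$, this is a bisimulation on the upset $U\cup F\cup T_F$ of $\N$. As $\N$ is differentiated, $T_F$ is finite. Put $T:=T_\emptyset$ and $T':=T_T$. Then $T\neq\emptyset$, the set $V\cup T$ is an upset, and every point of $H\setminus T$ reaches $T'$.

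\emph{Step 3: the first layer consists of definable points.} For $t\in T\cup T'$, choose a definable set $A_t$ in which $t$ is maximal. The point $t$ reaches all of $V$, and no point of $V$ reaches $t$. So $A_t\cap V=\emptyset$. By differentiation, we can shrink $A_t$ so that $A_t\cap(T\cup T')=\{t\}$. Step~2 now gives
\[
V\cup T=G\setminus\Dia^*\bigcup_{t\in T'}A_t ,
\]
so this set is definable. Hence $\{t\}=A_t\cap(V\cup T)$ is definable for each $t\in T$. The upset $U\cup T$ thus consists of definable points, and it is conversely pre-well-founded because $T$ is finite. So $T\subseteq U$, contradicting $\emptyset\neq T\subseteq H$.
\end{proof}

\section{Fine's Theorems over $\Lm$}\label{sec:main}

We can now derive the positive results, beginning with selection.

\begin{again}
Let $\Sigma$ be a finite subformula-closed set. Every $m$-model over the variables of $\Sigma$ has a definable $\Sigma$-selective submodel with a finite p-morphic image. The defining formula and a bound on the size of the image depend only on $m$ and $\Sigma$.
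\end{again}
\begin{proof}
Apply Construction~\ref{con} to the colouring by $\Sigma$-types, with $k=2^{|\Sigma|}$. By Proposition~\ref{prop:term}, $U_N$ is $\Sigma$-selective. By Lemma~\ref{lem:basic}(iv), sending each point to its block is a p-morphism onto a model with at most $|\mathcal B_N|$ points. Each colour is defined by a Boolean combination of formulas in $\Sigma$. So Lemma~\ref{lem:basic}(i) gives uniform definitions of $U_N$ and of the blocks.
\end{proof}

Definability of the blocks lets us transfer the whole logic to the finite frame.

\begin{lemma}\label{lem:frame}
Let $\Lambda$ be a strongly cofinal subframe logic and $Y$ a strongly cofinal subset of a $\Lambda$-model $\M$. Let $f$ be a p-morphism from the frame on $Y$ onto a finite frame $\mathfrak F$, with fibres definable in $\M$. Then $\mathfrak F$ validates $\Lambda$.
\end{lemma}
\begin{proof}
Take $\varphi\in\Lambda$ and a valuation on $\mathfrak F$. Form a definable variant of $\M$ by interpreting the variables of $\varphi$ by the preimages of their values, and one further variable by $Y$. Its restriction to $Y$ is a $\Lambda$-model. So $\varphi$ is true throughout this restriction, and hence throughout its image.
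\end{proof}

\begin{again}
For all $m\geq1$, all strongly cofinal subframe logics containing $\Lm$ have the \fmp.
\end{again}
\begin{proof}
Let $\Lambda$ be such a logic, $\varphi\notin\Lambda$, and $\Sigma$ the set of subformulas of $\varphi$. The canonical model of $\Lambda$ is an $m$-model refuting $\varphi$. Run Construction~\ref{con} on its colouring by $\Sigma$-types. The selected submodel refutes $\varphi$, and so does its finite quotient. The frame of the quotient validates $\Lambda$ by Lemma~\ref{lem:frame}.
\end{proof}

For finite width, we still have to pass from an atomic model to its frame. We adapt the persistence argument of \cite{Fine74,SV}.

\begin{proposition}\label{prop:pers}
Let $\N$ be an atomic, conversely pre-well-founded $m$-model of finite width over finitely many variables. Every formula refutable on the frame of $\N$ is refuted in a definable variant of $\N$.
\end{proposition}
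\begin{proof}
Let $\N'$ be a model on the same frame that refutes $\varphi$. Let $\Sigma$ be the set of subformulas of $\varphi$, and $c$ the colouring by $\Sigma$-types in $\N'$. Apply Lemma~\ref{lem:cover}(i) to each colour class, and let $Y$ be the union of the clusters of the finitely many points obtained. By Lemma~\ref{lem:twin}, $Y$ is finite. By Lemma~\ref{lem:path}(i), it satisfies (S2). Furthermore,
\begin{equation}\label{eq:pers}
xRz\text{ and }z\notin Y\quad\text{imply}\quad R^m(z)\cap Y\subseteq R(x).
\end{equation}
Indeed, $x\in R^m(z)\cap Y$ would put $z$ in the cluster of $x$, and hence in $Y$.

Partition the complement of $Y$ according to the value of $\langle R(x)\cap Y,R^m(x)\cap Y\rangle$, and partition $Y$ into singletons. There are finitely many classes, and they are definable in $\N$ by atomicity. Choose a representative of each class, and write $\bar x$ for the representative of the class of $x$. Let $\N''$ make a variable true at $x$ iff it is true at $\bar x$ in $\N'$. This is a definable variant of $\N$.

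If $xRz$, then both $c(z)$ and $c(\bar z)$ belong to $c[R(x)\cap Y]$. This is clear for $z\in Y$. For $z\notin Y$ it follows from (S2), \eqref{eq:pers} and $R^m(\bar z)\cap Y=R^m(z)\cap Y$. Consequently, for all $x$,
\[
\{c(\bar z)\mid z\in R(x)\}=c[R(x)\cap Y]=c[R(\bar x)\cap Y]=c[R(\bar x)].
\]
This is the modal step of an induction showing that $\N'',x\vDash\psi$ iff $\N',\bar x\vDash\psi$, for all $\psi\in\Sigma$. By (S2), some $y\in Y$ refutes $\varphi$ in $\N'$. As $\bar y=y$, it refutes $\varphi$ in $\N''$.
\end{proof}

\begin{again}
For all $m\geq1$, all logics of finite width containing $\Lm$ are Kripke complete. They are determined by conversely pre-well-founded frames of finite width.
\end{again}
\begin{proof}
Let $\Lambda$ be such a logic and $\varphi\notin\Lambda$. Take a $\Lambda$-model $\M$ of finite width refuting $\varphi$. Let $P$ be the set of variables of $\varphi$, and $\Gamma$ the set of formulas over $P$ true throughout $\M$. The model $\N$ of Lemma~\ref{lem:final} refutes $\varphi$.

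Suppose that $\alpha_0,\alpha_1,\dots$ define the points of an infinite anti-chain in $\N$. Then $\neg\alpha_i\notin\Gamma$, while $\alpha_i\to\neg\Dia^k\alpha_j\in\Gamma$ for all $k\geq0$ and $i\neq j$. Choosing a point of $\M$ satisfying each $\alpha_i$ gives an infinite anti-chain in $\M$, which is impossible.

By Proposition~\ref{prop:atomic}, $\N$ is atomic and conversely pre-well-founded. It therefore also has finite width. All substitution instances over $P$ of theorems of $\Lambda$ lie in $\Gamma$. So, by Proposition~\ref{prop:pers}, the frame of $\N$ validates $\Lambda$.
\end{proof}

Finally, we turn to fixed points. The system $\mu\Lambda$ contains all instances of theorems of $\Lambda$ in the language of the $\mu$-calculus, and the axioms $\nu v.\psi\to\psi(\nu v.\psi)$ for $\psi$ positive in $v$. Its rules are modus ponens, necessitation and induction: from $\theta\to\psi(\theta)$ infer $\theta\to\nu v.\psi$. The operator $\mu$ is dual to $\nu$. We use the standard facts that monotonicity, the unfolding equivalences, renaming of bound variables and conversion to negation normal form are derivable \cite{Koz}.

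\begin{again}
If $\Lambda\supseteq\Lm$ is a strongly cofinal subframe logic, then $\mu\Lambda$ is sound and complete for the finite $\Lambda$-frames.
\end{again}
\begin{proof}
Soundness is routine. Let $\varphi$ be valid on all finite $\Lambda$-frames. We may assume that it is in negation normal form, and that no variable is bound twice or is both bound and free. Below, $\psi$ ranges over the subformulas of $\varphi$, and $v$ over the variables bound in $\varphi$. The subformula binding $v$ is denoted by $\varphi_v$.

\emph{The two interpretations.} Let $\langle X,R\rangle$ be the canonical frame of maximal $\mu\Lambda$-consistent sets, and put $\widehat\theta:=\{x\mid\theta\in x\}$. This is an $m$-frame. Letting the variables of the basic modal language enumerate the sets $\widehat\theta$ turns it into a $\Lambda$-model whose definable sets are exactly these sets.

Let $a$ assign a definable set to each $v$. Put $\|\psi\|_a:=\widehat{\psi'}$, where $\psi'$ is obtained from $\psi$ by substituting, for each free $v$, a formula $\theta$ with $\widehat\theta=a(v)$. This is well defined and monotone in $a$, and it commutes with $\wedge,\vee,\Dia,\Box$. Both $\|\mu v.\psi\|_a$ and $\|\nu v.\psi\|_a$ are fixed points of $A\mapsto\|\psi\|_{a[v:=A]}$. By the induction rule, the latter contains every definable $A$ with $A\subseteq\|\psi\|_{a[v:=A]}$. Working from the outermost binders inwards, define $a_0$ by $a_0(v)=\|\varphi_v\|_{a_0}$.

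Colour each point by its membership in the sets $\|\psi\|_{a_0}$ and in the sets $\widehat p$, for $p$ free in $\varphi$. Construction~\ref{con} gives a p-morphism $f$ from $U_N$ onto a finite model $\N$, in which $p$ is true on $f[\widehat p\cap U_N]$. Its frame validates $\Lambda$ by Lemma~\ref{lem:frame}. Write $\sem\psi_b$ for the usual value of $\psi$ in $\N$ under an assignment $b$, and define $b_0$ by $b_0(v)=\sem{\varphi_v}_{b_0}$. We prove by induction on $n\leq N$ that
\begin{equation}\label{eq:outer}
U_n\cap f^{-1}\sem\psi_{b_0}\subseteq\|\psi\|_{a_0}\quad\text{for all }\psi .
\end{equation}
For $n=N$ this gives $U_N\subseteq\widehat\varphi$. Since every colour occurring in $X$ occurs in $U_N$, it follows that $\widehat\varphi=X$, and so $\varphi\in\mu\Lambda$.

\emph{The induction step.} The case $n=0$ is vacuous. Assume \eqref{eq:outer} for some $n<N$. Call $\langle a,b\rangle$ \emph{suitable for $\psi$} if, for each $v$ free in $\psi$,
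\[
b(v)\subseteq b_0(v)\quad\text{and}\quad a_0(v)\cup\bigl(T_n\cap f^{-1}b(v)\bigr)\subseteq a(v).
\]
We show by induction on $\psi$ that all such pairs satisfy
\begin{equation}\label{eq:inner}
T_n\cap f^{-1}\sem\psi_b\subseteq\|\psi\|_a .
\end{equation}
The cases of constants, literals, variables, $\wedge$ and $\vee$ are immediate.

For $\Dia\psi$ and $\Box\psi$, note that \eqref{eq:outer} and monotonicity give $U_n\cap f^{-1}\sem\psi_b\subseteq\|\psi\|_{a_0}\subseteq\|\psi\|_a$. Let $x\in T_n$. If $f(x)\in\sem{\Dia\psi}_b$, then $x$ sees some $y\in f^{-1}\sem\psi_b$. By \eqref{eq:up}, $y$ lies in $T_n$ or $U_n$, and in both cases $y\in\|\psi\|_a$. Now suppose that $f(x)\in\sem{\Box\psi}_b$ and $xRz$. If $z\in T_n$, then $z\in\|\psi\|_a$ by \eqref{eq:inner} for $\psi$. Otherwise, by Lemma~\ref{lem:basic}(iii), $z$ has the colour of some $u\in R(x)\cap U_n$. Then $u\in\|\psi\|_{a_0}$, so $z\in\|\psi\|_{a_0}\subseteq\|\psi\|_a$.

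For a fixed point formula $\varphi_v$, put $A:=\|\varphi_v\|_a$ and $C:=\sem{\varphi_v}_b$. By monotonicity, $a_0(v)\subseteq A$ and $C\subseteq b_0(v)$.
\begin{itemize}
\item Let $\varphi_v=\mu v.\psi$. Put $C_0:=\emptyset$ and $C_{j+1}:=\sem\psi_{b[v:=C_j]}$. If $T_n\cap f^{-1}C_j\subseteq A$, then $\langle a[v:=A],b[v:=C_j]\rangle$ is suitable for $\psi$. So $T_n\cap f^{-1}C_{j+1}\subseteq\|\psi\|_{a[v:=A]}=A$. As $\N$ is finite, $C=C_j$ for some $j$.
\item Let $\varphi_v=\nu v.\psi$. The set $A':=A\cup(T_n\cap f^{-1}C)$ is definable, and $\langle a[v:=A'],b[v:=C]\rangle$ is suitable for $\psi$. So $\|\psi\|_{a[v:=A']}$ contains $T_n\cap f^{-1}C$. It contains $A$ by monotonicity. Hence $A'\subseteq\|\psi\|_{a[v:=A']}$, which gives $A'\subseteq A$.
\end{itemize}
This proves \eqref{eq:inner}. Applying it to $\langle a_0,b_0\rangle$ and the formulas $\varphi_v$, from the outermost inwards, gives $T_n\cap f^{-1}b_0(v)\subseteq a_0(v)$ for all $v$. Thus $\langle a_0,b_0\rangle$ is suitable for every $\psi$, and \eqref{eq:outer} holds for $n+1$.
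\end{proof}

\section{Sharpness via Periodic Chains}\label{sec:sharp}

Our counterexamples are periodic versions of van Benthem's general frame \cite{vB}. The idea of using that frame to obtain an incomplete subframe logic is due to Wolter \cite{Wol}, and the case $d=1$ below is essentially his example.

\begin{construction}
Let $d\geq1$, and read congruences modulo $d$. The general frame $\mathfrak G_d$ consists of the natural numbers, points $\omega_r$ and $x_r$ for $r\in\mathbb Z_d$, and a root that sees all other points. The remaining successor sets are
\[
R(n)=\{k<n\mid k\equiv n-1\},\quad
R(\omega_r)=\{k\mid k\equiv r-1\},\quad
R(x_r)=\{\omega_r\}\cup\{k\mid k\not\equiv r\},
\]
where $n,k\in\mathbb N$. A set $A$ is admissible if, for every $r$, all but finitely many $n\equiv r$ satisfy $n\in A\Leftrightarrow\omega_r\in A$. Let $\Lambda_d$ be the logic of all restrictions of $\mathfrak G_d$ to admissible sets, with admissible valuations.
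\end{construction}

Admissible sets are closed under Boolean operations. They are also closed under $\Dia$: if $A$ contains a number $k\equiv r-1$, then $\Dia A$ contains $\omega_r$ and almost all $n\equiv r$, and otherwise it contains none of these points.

For $q$ not in $\varphi$, let $\varphi^q$ result from replacing each $\Dia\psi$ in $\varphi$ by $\Dia(q\wedge\psi)$, recursively. By definition, $\varphi\in\Lambda_d$ implies $q\to\varphi^q\in\Lambda_d$. Substituting for $q$ shows that $\Lambda_d$ is a subframe logic. The logic of $\mathfrak G_d$ itself contains $\Lambda_d$. It has finite width, since the natural numbers form an $R^*$-chain.

The following two properties are read off from the successor sets:
\begin{align}
R^d(v)&\subseteq R(w)&&\text{for every edge $\langle w,v\rangle$ other than the edges $\langle x_r,\omega_r\rangle$,}\label{eq:edge}\\
R^e(\omega_r)&\subseteq R(x_r)&&\text{for $1\leq e<d$.}\label{eq:edge2}
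\end{align}
Hence $\Lambda_d$ contains $\Dia(\Dia^ep\wedge\Dia^dp)\to\Dia p$ whenever $1\leq e<d$.

\begin{proposition}\label{prop:inc}
Every logic between $\Lambda_d$ and the logic of $\mathfrak G_d$ is Kripke incomplete.
\end{proposition}
\begin{proof}
Consider the formulas
\begin{align*}
\varphi&:=\bigwedge_{r\in\mathbb Z_d}\Dia\Bigl(s_r\wedge\bigwedge_{t\neq r}\neg s_t\wedge\Dia^{d+1}p_r\wedge\neg\Dia p_r\Bigr),\\
\theta&:=\Box\Bigl(\neg\Dia p_0\to\Box\bigl(\Dia^dp_0\wedge q\to\Dia^d(q\wedge\neg\Dia^dq)\bigr)\Bigr).
\end{align*}
The root of $\mathfrak G_d$ satisfies $\varphi$ when $s_r$ is true only at $x_r$, and $p_r$ only at one number congruent to $r$. So it suffices to show that $\neg\varphi$ is valid on all Kripke frames for $\Lambda_d$.

First we prove $\varphi\to\theta\in\Lambda_d$. Take an admissible model on an admissible set $Y$ in which $\varphi$ is satisfied. By \eqref{eq:edge}, an edge from a point satisfying $\neg\Dia p_t$ to a point satisfying $\Dia^dp_t$ has the form $\langle x_r,\omega_r\rangle$. The formula $\varphi$ provides $d$ such edges with distinct sources. So $Y$ contains every $\omega_r$, and hence almost all numbers.

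To verify $\theta$, it is now enough to show that each $\omega_r$ satisfies $q\to\Dia^d(q\wedge\neg\Dia^dq)$. If $q$ holds at $\omega_r$, then all large $n\equiv r$ satisfy $q$ and are reached from $\omega_r$ in $d$ steps within $Y$. Let $n$ be the least number with these two properties. Then $n\equiv r$, so $R(n)\subseteq R(\omega_r)$. If $n$ satisfied $\Dia^dq$, a smaller number would have both properties. So $n$ satisfies $q\wedge\neg\Dia^dq$, as required.

Now suppose that $\varphi$ is satisfied at a point $u$ of a Kripke frame for $\Lambda_d$. Choose $uRwRv$ with $w\vDash\neg\Dia p_0$ and $v\vDash\Dia^dp_0$. Reinterpret $q$, which does not occur in $\varphi$, as $\{v\}$. Then $u\vDash\theta$, so $v\vDash\Dia^d(q\wedge\neg\Dia^dq)$. This says that $vR^dv$ both holds and fails, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
(ii) Let $p$ occur in $\beta$ at depths $e$ and $d$, with $1\leq e<d$. Then $\beta\to\Dia^ep\wedge\Dia^dp\in\K$, so $L\subseteq\Lambda_d$ by \eqref{eq:edge} and \eqref{eq:edge2}. Apply Proposition~\ref{prop:inc} to $\Lambda_d$ and to the logic of $\mathfrak G_d$.

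(i) Let $m$ be the depth of the occurrences of $p$, and $k$ the modal depth of $\beta$. On a path $y_0,\dots,y_{m+k}$ with $p$ true at $y_m$, each subformula occurring in $\beta$ at depth $i$ is true at $y_i$. So $L$ contains the Sahlqvist formula $\Dia^{m+1}(p\wedge\Dia^k\top)\to p\vee\Dia p$.

Let $\Lambda\supseteq L$ be a strongly cofinal subframe logic and $\varphi\notin\Lambda$. In the canonical model of $\Lambda$, the restriction to $X':=\sem{\Dia^k\top}$ is an $m$-frame. Its complement $B$ is an upset with no path of length $k$. Consider only the variables of $\varphi$. On $B$, agreement on formulas of depth at most $k$ is a bisimulation equivalence with finitely many classes, all definable.

Choose a finite subformula-closed $\Sigma$ containing $\varphi$ and, up to equivalence, all formulas of depth at most $k+1$. Colour $X'$ by $\Sigma$-types in the whole model, and apply Construction~\ref{con} to it. Then $U_N\cup B$ is $\Sigma$-selective in the whole model. The colour of a point determines which classes of $B$ it sees. So these classes and the blocks together form a bisimulation equivalence on $U_N\cup B$. The finite quotient refutes $\varphi$, and its frame validates $\Lambda$ by Lemma~\ref{lem:frame}.
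\end{proof}

One might hope that incompleteness is the only obstacle. The next example shows that canonicity in Dvorkin's theorem cannot in general be weakened even to Kripke completeness.

\begin{proposition}\label{prop:complete}
There is a Kripke complete subframe logic without the \fmp{} that contains $\Dia^2(p\wedge\Dia p)\to\Dia p$ and $\Dia^3p\to\Dia p\vee\Dia^2p$.
\end{proposition}
\begin{proof}
Read congruences modulo $2$. Let $\mathfrak H$ be the Kripke frame consisting of the natural numbers, related as in $\mathfrak G_2$, a root seeing all other points, and points $y_n$ for $n\in\mathbb N$, with
\[
R(y_n)=\{y_k\mid k>n,\ k\equiv n\}\cup\{k\in\mathbb N\mid k\not\equiv n\text{ or }k\geq n\}.
\]
Let $\Lambda$ be the logic of all restrictions of $\mathfrak H$. It is Kripke complete, and it is a subframe logic by the relativization argument above. Every edge $\langle w,v\rangle$ satisfies $R(v)\subseteq R(w)$ or $R^2(v)\subseteq R(w)$. Indeed, the first inclusion holds for the edges $\langle y_n,y_k\rangle$ and $\langle y_n,k\rangle$ with $k\equiv n$, and the second for all others. So $\Lambda$ contains both axioms, and $\Box^*\psi:=\psi\wedge\Box\psi\wedge\Box^2\psi$ is the modality of reachability in every restriction. Put
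\[
\varphi:=\bigwedge_{i<2}\Bigl(\Dia s_i\wedge\Box^*\bigl(s_i\to\Dia s_i\wedge\neg\Dia s_{1-i}\wedge\neg\Dia p_i\wedge\Dia(\neg\Dia s_i\wedge\Dia^2p_i)\bigr)\Bigr).
\]
The root satisfies $\varphi$ when $p_i$ is true on $\{i\}$ and $s_i$ on $\{y_n\mid n\geq2,\ n\equiv i\}$.

Suppose that $\varphi$ is satisfied in the restriction to a set $Y$. For each $i$ we obtain an infinite path of points satisfying $s_i$ and the consequent above. It must consist of points $y_n$ with increasing indices of one parity. The conjunct $\neg\Dia s_{1-i}$ forces the two parities to differ. Each $y_n$ on the $i$th path sees a point satisfying $\neg\Dia s_i\wedge\Dia^2p_i$. This point is a number $k$, because every $y_l$ with $l\equiv n$ sees the path. Moreover $k\equiv n$, since otherwise $R^2(k)\subseteq R(y_n)$ would contradict $\neg\Dia p_i$. Hence $k\geq n$.

Thus $Y$ contains infinitely many numbers of each parity. The lengths of the longest paths in $Y$ starting at these numbers are therefore finite and unbounded. These lengths are preserved by p-morphisms, so the restriction to $Y$ has no finite p-morphic image.

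Finally, suppose that $\varphi$ is satisfied at the root of a finite rooted $\Lambda$-frame $\mathfrak F$. Form the Jankov--Fine formula of this root as in Lemma~\ref{lem:top}, using a separate variable to name each point of $\mathfrak F$. It is satisfiable in $\mathfrak F$, hence $\Lambda$-consistent, and hence satisfiable in a restriction of $\mathfrak H$. So a point-generated subframe of that restriction maps p-morphically onto $\mathfrak F$. Pulling back the valuation satisfies $\varphi$ in a restriction of $\mathfrak H$ with a finite p-morphic image, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Definable selection, the subframe theorem and the Finite Width Theorem all hold above every $\Lm$. By Theorems~\ref{B} and~\ref{D}, both $\Lambda$ and $\mu\Lambda$ are decidable whenever $\Lambda\supseteq\Lm$ is a finitely axiomatizable strongly cofinal subframe logic. Our size bound is large, since the blocks of one stage become variables at the next, and we have not tried to optimize it.

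Theorem~\ref{E} settles the subframe question for antecedents of the form $\Dia\beta$. It does not classify conjunctions of such antecedents, which are also considered in \cite{Dvo}. Nor do our counterexamples decide whether every \emph{canonical} $2$-transitive subframe logic has the \fmp.

\end{document}
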